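# The transition of the 3d random field Ising model: Can the magnetization jump without phase coexistence?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo data for the three-dimensional random field Ising model have been interpreted as a jump of the magnetization without latent heat or phase coexistence. We examine this scenario rigorously, at arbitrary positive temperature and field strength, for Gaussian and binary fields. For the nearest neighbor model we prove a criterion that involves a single length scale. If block magnetizations away from $\pm m$ cost a free energy of at least $Kr^{3/2}$ per block for one block size $r$, they cost at least $R^{2-o(1)}$ for all large $R$, and the spontaneous magnetization is close to $m$. A jump therefore forces other block magnetizations to compete with the two ordered phases on every scale, within the size $r^{3/2}$ of the sample-to-sample fluctuations. After adding an arbitrarily weak power-law coupling with columnar randomness, we prove that the transition is continuous, has no latent heat and has $\overline\eta>1$. Continuity for the unperturbed model remains open.

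## I. Introduction

The random field Ising model (RFIM) orders in three dimensions, as Imry and Ma predicted [1]. This was proved at low temperature in [2,3], more simply in [4], and for every temperature below the critical point of the pure model in [5]. All of these proofs need weak fields. To our knowledge no published theorem decides, at nonzero field strength, how the order disappears.

The scaling theories [6] assume that it does so continuously. Rieger's simulations [7] gave $\eta=0.50\pm0.05$, $\overline\eta=1.03\pm0.05$, $\theta\approx1.5$ and $\beta=0.00\pm0.05$. He concluded that the magnetization jumps, although he saw neither latent heat nor phase coexistence. Later ground state calculations favor a continuous transition with a very small exponent, $\beta=0.017(5)$ [8], and give $\nu=1.38(10)$, $\eta=0.5153(9)$ and $2\eta-\overline\eta=0.0026(9)$ [9]. The functional renormalization group predicts that $\overline\eta=2\eta$ is not exact [10]. Such small numbers are hard to distinguish from zero, so exact statements are useful.

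In this paper we obtain two statements that hold on the transition line itself. The first concerns the Hamiltonian of [7] and shows that a jump requires a quantitative form of coexistence. The second shows that an arbitrarily weak perturbation of that Hamiltonian has no jump at all. The proofs use neither contours nor reflection positivity. They superpose shifted and reversed copies of a pattern of domains.

Section II defines the models and collects three inequalities. Section III treats the nearest neighbor model and section IV the perturbed model. Section V compares the results with the numerical estimates.

## II. Model and basic inequalities

The Hamiltonian is

$$H(S)=-\sum_{\{i,j\}}J_{ij}S_iS_j-\sum_ih_iS_i,\qquad S_i=\pm1,\quad J_{ij}\ge0. \tag{1}$$

The fields are $h_i=h_r\zeta_i$, where the $\zeta_i$ are independent, identically distributed and symmetric, with $[e^{t\zeta_i}]_{\rm av}\le e^{t^2/2}$. This includes the Gaussian and the binary distribution. We write $\lambda=(T,h_r)$ with $T>0$, and $N=L^3$. We consider two sets of couplings.

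**Model A** is the model of [7]. It has $J_{ij}=J$ for nearest neighbors, no other couplings, and periodic boundary conditions.

**Model B** has the couplings

$$J_{ij}=J\,\mathbf 1_{|i-j|=1}+g\,w_{ij}\,|i-j|^{-3-\sigma},\qquad 1<\sigma<\tfrac32, \tag{2}$$

where $g>0$ is arbitrarily small. The variable $w_{ij}$ is unchanged when the pair $\{i,j\}$ is translated along the third axis. Otherwise the $w_{ij}$ are independent of each other and of the fields, with density $2\sin^2(\pi w)$ on $[1,2]$. Here we use cubes with free boundary conditions whose side $L$ is a power of two.

In both models the disorder is stationary and mixing along the first axis, so the ergodic theorem applies to averages over blocks.

The spontaneous magnetization $m_s(\lambda)$ is the limit of $[\langle S_0\rangle^+]_{\rm av}$ in growing cubes with plus boundary conditions. By the FKG inequality the limit is decreasing, so $m_s$ is upper semicontinuous. It vanishes exactly when the Gibbs state is almost surely unique.

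In the scaling theory the disconnected correlation function $C_{\rm dis}(x)=[\langle S_0\rangle\langle S_x\rangle]_{\rm av}$ decays at $T_c$ like $|x|^{1-\overline\eta}$, and excitations of size $r$ cost a free energy $r^\theta$. One has [6,11]

$$2\beta/\nu=\overline\eta-1,\qquad\theta=2-\overline\eta+\eta,\qquad\overline\eta\le2\eta. \tag{3}$$

None of the proofs below uses (3).

For a set $\mathcal A$ of configurations let $Z(\mathcal A)$ be the restricted partition function. Its cost per spin is

$$f(\mathcal A)=\frac TN\,[\ln Z-\ln Z(\mathcal A)]_{\rm av},\qquad f(\emptyset)=\infty. \tag{4}$$

In (4) and in Lemma 1 the average is over the fields only. Their symmetry gives $f(-\mathcal A)=f(\mathcal A)$. In model A, $f$ is also invariant under translations.

The first lemma bounds what a sample can gain by choosing among many sets. The use of concentration together with field reversal goes back to [12,4].

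**Lemma 1.** *For nonempty $\mathcal A$, the variable $X_{\mathcal A}=T\ln Z(\mathcal A)$ satisfies*

$${\rm Prob}\big(|X_{\mathcal A}-[X_{\mathcal A}]_{\rm av}|>y\big)\le2e^{-y^2/(4Nh_r^2)}. \tag{5}$$

*Given nonempty sets $\mathcal C_1,\dots,\mathcal C_q$, put $\Delta=T(\ln q)/N+2h_r\sqrt{(\ln q)/N}$. Then*

$$f\Big(\bigcup_k\mathcal C_k\Big)\ge\min_kf(\mathcal C_k)-\Delta. \tag{6}$$

*If the sets partition all configurations and $\mathcal C(S)$ is the one containing $S$, then*

$$[\langle f(\mathcal C(S))\rangle]_{\rm av}\le\Delta. \tag{7}$$

*Proof.* Replacing $h_i$ by an independent copy $h_i'$ changes $X_{\mathcal A}$ by at most $|h_i-h_i'|$. Reveal the fields one at a time. By Jensen's inequality and symmetrization, each martingale increment has conditional exponential moment at most $[\cosh t(h_i-h_i')]_{\rm av}\le e^{t^2h_r^2}$. The centered variable $\tilde X_{\mathcal A}$ therefore obeys $[e^{t\tilde X_{\mathcal A}}]_{\rm av}\le e^{Nt^2h_r^2}$. This gives (5) and

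$$[\max_k\tilde X_{\mathcal C_k}]_{\rm av}\le2h_r\sqrt{N\ln q}.$$

Now (6) follows from $Z(\bigcup_k\mathcal C_k)\le q\max_kZ(\mathcal C_k)$. For (7), write

$$Nf(\mathcal C)=T\ln\big(Z/Z(\mathcal C)\big)+\tilde X_{\mathcal C}-\tilde X_{\rm all}.$$

With $\mathcal C=\mathcal C(S)$, the thermal average of the logarithm is the entropy of a distribution on $q$ points, so it is at most $\ln q$. ∎

Next we need a way to superpose configurations at positive temperature. Number the sites, and let $\omega_1,\dots,\omega_N$ be independent and uniform on $[0,1]$. A *rule* is a family $p_i=p_i(\omega_1,\dots,\omega_{i-1})\in[0,1]$. It generates the configuration in which $S_i=+1$ exactly when $\omega_i<p_i$. For a fixed sample define

$$D(p)=\mathbb E_\omega\Big(H(S)/T-\sum_is(p_i)\Big)+\ln Z, \tag{8}$$

where $s(p)=-p\ln p-(1-p)\ln(1-p)$.

All rules use the same $\omega$. Hence the sitewise minimum $p\wedge p'$ and maximum $p\vee p'$ are rules, and they generate $S\wedge S'$ and $S\vee S'$. We use one symbol for a rule and for its configuration. The next lemma is a form of the entropy proof [13] of the four functions theorem [14], arranged so that it can be iterated.

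**Lemma 2.** *(a) Every rule has $D(S)\ge0$ and, for every nonempty $\mathcal B$,*

$${\rm Prob}_\omega(S\in\mathcal B)\,\ln\big(Z/Z(\mathcal B)\big)\le D(S)+\ln2.$$

*(b) For every nonempty $\mathcal A$ there is a rule with $S\in\mathcal A$ almost surely and $D(S)=\ln(Z/Z(\mathcal A))$.*

*(c) For any two rules,*

$$D(S\wedge S')+D(S\vee S')=D(S)+D(S')-\mathbb E_\omega\Gamma/T,$$

$$\Gamma=4\sum_{i:\,S_i>S_i'}\ \sum_{j:\,S_j<S_j'}J_{ij}\ \ge0. \tag{9}$$

*Proof.* Conditioning on $\omega_1,\dots,\omega_{i-1}$ instead of $S_1,\dots,S_{i-1}$ can only lower the entropy of $S_i$. Thus $\sum_i\mathbb E_\omega s(p_i)$ is at most the entropy of $S$, and $D(S)$ is at least the relative entropy of the law of $S$ with respect to the Gibbs measure. Restricting this relative entropy to the partition into $\mathcal B$ and its complement gives (a).

For (b), take as $p_i$ the successive conditional probabilities of the Gibbs measure conditioned on $\mathcal A$.

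In (c) the entropy and field terms cancel site by site. A bond contributes only if $S-S'$ has opposite nonzero signs at its ends, and it then contributes $4J_{ij}$. ∎

The last lemma is a standard consequence of the FKG inequality. Let $M_B$ be the magnetization per spin of a cube $B$.

**Lemma 3.** *In either model let $L\to\infty$ and $\lambda_L\to\lambda$. Let $B$ be a cube in the system whose side also tends to infinity. Then, at the parameters $\lambda_L$,*

$$[\langle(|M_B|-m_s(\lambda))_+\rangle]_{\rm av}\to0.$$

*Proof.* Fill $B$, up to a vanishing fraction, with disjoint cubes of fixed side $\ell$. Their spins are stochastically dominated by the product of the plus measures of these cubes. Under this product the thermal variance of the magnetization tends to zero. Its thermal mean tends in $L^1$ to the averaged magnetization $m_\ell(\lambda)$ of one plus cube, by the ergodic theorem and continuity in $\lambda$ at fixed $\ell$. Finally $m_\ell\to m_s$ as $\ell\to\infty$, and the bound for $-M_B$ follows by symmetry. ∎

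## III. The stiffness exponent

This section concerns model A. Fix a trial magnetization $m\in(0,1]$. Let $M_r(x)$ be the magnetization per spin of the cube $Q_r(x)=x+\{0,\dots,r-1\}^3$, and set

$$I_r(S)=\frac1N\sum_x\Big|\frac{|M_r(x)|}m-1\Big|,\qquad F(r;m,\delta)=r^3\liminf_{L\to\infty}f(\{I_r>\delta\}). \tag{10}$$

Thus $F$ is the free energy per block needed to move weight away from the peaks at $\pm m$ in Binder's block distribution [15]. If a third phase coexists with the two ordered ones, this can be done at no cost. If it requires domain walls with a positive tension, the cost is of order $r^2$.

**Theorem 1.** *For every $m\in(0,1]$ there is $\delta_0(m)>0$, and for $0<\delta\le\delta_0(m)$ there is $K=K(m,\delta)$, with the following property. Suppose that for one $r\ge2/m$*

$$F(r;m,\delta)\ge K\,(h_r+T)\,r^{3/2}. \tag{11}$$

*Then*

$$F(R;m,2\delta)\ge R^2e^{-O((\ln R)^{2/3})}\quad(R\to\infty),\qquad|m_s-m|\le2\delta m. \tag{12}$$

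No assumption is made on the size of $h_r$ or $T$.

**Corollary 2.** *Suppose that $m_s$ is discontinuous at $\lambda$, and let $m=m_s(\lambda)$. Then there are $\delta>0$ and $K<\infty$ such that, at $\lambda$,*

$$F(r;m,\delta)\le K(h_r+T)\,r^{3/2}\qquad\text{for all }r\ge2/m. \tag{13}$$

We first show that even a small density of blocks with low magnetization is expensive. Let $\rho_r(a)$ be the fraction of sites $x$ with $|M_r(x)|\le am$. We say that $(r,\varepsilon,\rho)$ *costs* $e$ if

$$\liminf_{L\to\infty}f(\mathcal B)\ge e,\qquad\mathcal B=\{I_r>\varepsilon\}\cup\{\rho_r(0.7)>\rho\}.$$

**Lemma 4.** *Suppose that $(r,\varepsilon,\rho)$ costs $e>0$ and that $\varepsilon\le1/3000$. Let $n$ be a positive integer with $0<\rho\log_2(2n)\le1/50$. Then*

$$\liminf_{L\to\infty}f\big(\{\rho_r(0.8)\ge1/n\}\big)\ge\frac{\rho e}{20n}-C_m(h_r+T)\,r^{-3/2}, \tag{14}$$

*where $C_m$ depends only on $m$.*

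The idea is to multiply $n$ randomly shifted copies of a cheap pattern. The product has defects of density of order one, which contradicts the hypothesis. A product cannot be built from $\wedge$ and $\vee$ alone. We therefore carry a reversed partner along with each copy, as in the dual-rail simulation of negation by monotone circuits.

*Proof. Step 1: choice of a pattern and a sample.* Write $u_x(S)=M_r(x)/m$. The values of $M_r$ at neighboring sites differ by at most $2/r$. Choose a net of $O(N/(mr)^3)$ sites such that every site is within $\ell^1$-distance $mr/800$ of the net. Record $M_r$ on the net to accuracy $m/200$.

This divides $\{\rho_r(0.8)\ge1/n\}$ into at most $\exp(C_m'N/r^3)$ classes. Within a class, each $u_x$ varies by at most $0.01$. By (6), it suffices to show that for large $L$ every class $\mathcal C$ has $f(\mathcal C)>\rho e/(20n)$.

Suppose that some class violates this. All translates of $\mathcal C$ and of $-\mathcal C$ have the same cost. By (5), for large $L$ there is a sample in which

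- $\ln(Z/Z(\mathcal B))\ge Ne/(2T)$;
- each of these at most $2N$ sets has $\ln(Z/Z(\cdot))\le D_0:=\rho Ne/(10nT)$.

Fix this sample. By Lemma 2(a), a rule $X$ with $D(X)\le4nD_0$ lies in $\mathcal B$ with probability at most $0.8\rho+o(1)\le\rho$. Let $x$ be an independent uniform site, and abbreviate $u=u_x$. Every such rule then satisfies

$${\rm Prob}\big(|u(X)|\le0.7\big)\le2\rho,\qquad{\rm Prob}\big(\big||u(X)|-1\big|>0.01\big)\le\rho+100\varepsilon. \tag{15}$$

These bounds remain true if the rule is chosen at random, independently of $(x,\omega)$.

*Step 2: superposition.* Let $v_1,\dots,v_n$ be independent uniform translations. By Lemma 2(b), choose rules $A^j$ and $B^j$, each with $D\le D_0$, taking values in the translates by $v_j$ of $\mathcal C$ and of $-\mathcal C$. Let $a_y=u_y(S^*)$ for a fixed $S^*\in\mathcal C$. Then

$$|u(A^j)-a_{x-v_j}|\le0.01,\qquad|u(B^j)+a_{x-v_j}|\le0.01. \tag{16}$$

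For $\mathcal I\subset\{1,\dots,n\}$ define

$$X^+=\bigvee_j(A^j\vee B^j),\qquad X^-=\bigwedge_j(A^j\wedge B^j),$$

$$U_{\mathcal I}=\bigwedge_{j\in\mathcal I}(A^j\vee B^j),\qquad W=\bigvee_j(A^j\wedge B^j).$$

Put $U_\emptyset=X^+$ and $U=U_{\{1,\dots,n\}}$. By Lemma 2(a,c), each of these rules has $D\le2nD_0$, and also $D(X^+)+D(X^-)\le2nD_0$.

The set of sites where every partner is exactly reversed is

$$V=\{i:B^j_i=-A^j_i\text{ for all }j\}=\{i:U_i=+1,\ W_i=-1\}.$$

Start from $(P,P')=(X^+,X^-)$. For each $j\in\mathcal I$, in increasing order, make the replacement

$$(P,P')\to\big((P\wedge A^j)\vee(P'\wedge B^j),\ (P\vee A^j)\wedge(P'\vee B^j)\big).$$

Call the final first component $P_{\mathcal I}$. Each replacement raises $D(P)+D(P')$ by at most $2D_0$. On $V$ it preserves $P'=-P$ and multiplies $P$ by $A^j$. Therefore

$$D(P_{\mathcal I})\le4nD_0,\qquad X^-\le P_{\mathcal I}\le X^+,\qquad P_{\mathcal I}=\prod_{j\in\mathcal I}A^j\ \text{ on }V. \tag{17}$$

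*Step 3: $V$ remains large.* By (16), $u(A^j\vee B^j)\ge-0.01$. Consider the event

$$E=\{|u(X^+)-1|\le0.01,\ u(U)\le-0.99\}.$$

The function $\psi(\mathcal I)=u(X^+)-u(U_{\mathcal I})$ is increasing and subadditive, since it is proportional to the size of a union of sets indexed by $\mathcal I$. On $E$ it is at most $1.02$ for a single index and at least $1.98$ for the set of all indices.

Fix an outcome in $E$, and list the indices in a uniformly random order. Let $\mathcal I_k$ consist of the first $k$ of them. Let $\tau$ be the first $k$ with $\psi(\mathcal I_k)\ge0.31$. Then $\psi(\mathcal I_\tau)<1.33$, so the remaining indices together have $\psi>0.31$. Let $\tau'$ be the length of the shortest segment, starting at position $\tau+1$, that by itself has $\psi\ge0.31$.

For $\tau\le k<\tau+\tau'$ we have $0.31\le\psi(\mathcal I_k)<1.64$, and hence $|u(U_{\mathcal I_k})|\le0.7$. Exchanging the two segments is an involution on orderings that exchanges $\tau$ and $\tau'$. Thus $\tau'\ge\tau$ with probability at least $1/2$. In that case the range $\tau\le k<\tau+\tau'$ contains a power of two.

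There are at most $\log_2(2n)$ powers of two up to $n$. The first bound in (15) therefore gives

$${\rm Prob}(E)\le4\rho\log_2(2n).$$

The same argument applies to $X^-$ and $W$. Now apply the second bound in (15) to $X^\pm$, $U$ and $W$, recalling that $u(X^+)\ge-0.01$ and $u(X^-)\le0.01$. We obtain

$$u(X^+),\,u(U)\in[0.99,1.01],\qquad u(X^-),\,u(W)\in[-1.01,-0.99], \tag{18}$$

except with probability $4(\rho+100\varepsilon)+8\rho\log_2(2n)$.

*Step 4: contradiction.* Assume (18), and put $u_V(X)=(mr^3)^{-1}\sum_{i\in V\cap Q_r(x)}X_i$. Let $X^-\le X\le X^+$.

The sites with $X^+_i=X^-_i$ contribute $(u(X^+)+u(X^-))/2$ to $u(X)$, which is at most $0.01$ in modulus. Every other site outside $V$ has $U_i\ne X_i^+$ or $W_i\ne X_i^-$. Such sites fill at most a fraction $0.02m$ of the cube. Also $X^+=1$ and $X^-=-1$ on $V$. Hence

$$|u(X)-u_V(X)|\le0.03,\qquad u_V(1)\le1.01. \tag{19}$$

With probability at least $1-(1-1/n)^n>1/2$, some index $j$ has $|a_{x-v_j}|\le0.8$. Take the first such $j$. Let $\mathcal I$ be an independent uniform subset of indices. Obtain $\mathcal I'$ from it by switching the membership of $j$, and put $\mathcal I'=\mathcal I$ if there is no such $j$. Then $\mathcal I'$ is also uniform and independent of $(x,\omega,v_1,\dots,v_n)$. So (15) applies to both $P_{\mathcal I}$ and $P_{\mathcal I'}$.

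The hypotheses give

$$6(\rho+100\varepsilon)+8\rho\log_2(2n)\le0.48.$$

There is consequently an outcome in which $j$ exists, (18) holds, and both $|u(P_{\mathcal I})|$ and $|u(P_{\mathcal I'})|$ are at least $0.99$. By (19), both have $|u_V|\ge0.96$.

On $V$ we have $A^j=P_{\mathcal I}P_{\mathcal I'}$. Adjust the overall signs of the two factors and use $yz\ge y+z-1$ for $y,z=\pm1$. This gives

$$|u_V(A^j)|\ge0.96+0.96-1.01=0.91.$$

By (19), $|u(A^j)|\ge0.88$. But (16) gives $|u(A^j)|\le0.81$. ∎

Next we pass to larger blocks. This step is deterministic.

**Lemma 5.** *Let $r\ge2/m$, $R\le L$ and $b=R/r\ge120/m$. If $\rho_r(0.8)<1/n$, then*

$$I_R\le I_r+\frac{32b}{nm^2}+\frac6{mb},\qquad\rho_R(0.7)\le\frac{640b}{nm^2}. \tag{20}$$

*Proof.* Let $u_y=M_r(y)/m$, and let $\varphi_y$ be $u_y/0.8$ truncated to $[-1,1]$. Neighboring values of $u$ differ by at most $2/(mr)\le1$. So neighboring values of $\varphi$ differ by at most $2.5/(mr)$, and they agree unless one of the two sites has $|u|\le0.8$. Summing along a lattice path gives

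$$\frac1N\sum_y|\varphi_y-\varphi_{y+z}|\le\frac{5|z|_1}{nmr}.$$

Let $s_x=\pm1$ be the sign of the mean of $\varphi$ over $Q_R(x)$. Let $q_x$ be the fraction of $y\in Q_R(x)$ with $s_xu_y\le0.8$. Such a site either has $|u_y|\le0.8$, or has $\varphi_y=-s_x$, which is at distance at least one from the mean. Two sites of $Q_R(x)$ are at $\ell^1$-distance at most $3R$, so

$$\frac1N\sum_xq_x\le\frac1n+\frac{15b}{nm}\le\frac{16b}{nm}.$$

The mean $\bar u_x$ of $u$ over $Q_R(x)$ is an average of $M_R/m$ over shifts of length at most $3r$. It therefore differs from $M_R(x)/m$ by at most $6/(mb)\le0.05$.

Moreover, $s_x\bar u_x$ differs from the mean of $|u|$ over $Q_R(x)$ by at most $2q_x/m$. Averaging over $x$ gives the first inequality. Finally $s_x\bar u_x\ge0.8-2q_x/m$. Thus $|M_R(x)|\le0.7m$ requires $q_x\ge m/40$, and Markov's inequality gives the second. ∎

*Proof of Theorem 1.* For $k\ge0$ define

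$$\rho_k=4\delta\,2^{-k},\qquad b_k=\lceil24/(m\delta)\rceil\,2^{k^2},\qquad c_k=10^{-5}m^2\rho_k^2.$$

Start from $r_0=r$, $\varepsilon_0=\delta$ and $e_0=K(h_r+T)r^{-3/2}$, and set

$$r_{k+1}=b_kr_k,\qquad\varepsilon_{k+1}=\varepsilon_k+\frac{\rho_k}{40}+\frac6{mb_k},\qquad e_{k+1}=\frac{c_ke_k}{b_k}.$$

Then $\varepsilon_k\le2\delta$ for all $k$. We show by induction that $(r_k,\varepsilon_k,\rho_k)$ costs $e_k$. For $k=0$ this is (11), because $\rho_r(0.7)\le I_r/0.3$.

Suppose it holds for $k$. Take any $R$ with $r_{k+1}\le R\le r_{k+2}$, and put

$$b=R/r_k,\qquad n=\lceil1280\,b/(m^2\rho_k)\rceil.$$

With an absolute constant $C$,

$$\rho_k\log_2(2n)\le C\delta\,2^{-k}\big(1+k^2+\ln(1/m\delta)\big).$$

So the hypotheses of Lemma 4 hold for every $k$ if $\delta_0(m)$ is small enough.

The first term on the right of (14) is at least $2c_ke_k/b$. The subtracted term is at most $c_ke_k/b$ provided that

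$$K\,(r_k/r)^{1/2}\,\frac{c_0\cdots c_k}{b_kb_{k+1}}\ge C_m. \tag{21}$$

For fixed $m$ and $\delta$ the fraction is $2^{-O(1+k^2)}$, whereas $(r_k/r)^{1/2}\ge2^{(k-1)^3/6}$. Hence one value $K(m,\delta)$ satisfies (21) for all $k$. This is where the dimension matters: the exponent $1/2$ is $d/2-1$.

By Lemma 5, the set $\mathcal B$ for $(R,\varepsilon_{k+1},\rho_{k+1})$ is contained in

$$\{I_{r_k}>\varepsilon_k\}\cup\{\rho_{r_k}(0.8)\ge1/n\}.$$

Lemma 4 and (6) with $q=2$ show that $(R,\varepsilon_{k+1},\rho_{k+1})$ costs $c_ke_k/b$. The choice $R=r_{k+1}$ closes the induction. For the other values of $R$ we obtain

$$F(R;m,2\delta)\ge e_0\,r\,c_0\cdots c_k\,R^2.$$

Since $k=O((\ln R)^{1/3})$, this is the first statement in (12).

Now fix a large $R$. By (5), with probability tending to one, the Gibbs weight of $\{I_R>2\delta\}$ is exponentially small in $N$. Outside this set, the spatial mean of $|M_R|$ lies within $2\delta m$ of $m$. Letting $L$ and then $R$ tend to infinity, Lemma 3 gives $m_s\ge(1-2\delta)m$.

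For the opposite bound, condition all spins in the three coordinate planes to be $+1$. With probability tending to one this event has Gibbs weight $e^{-O(L^2)}$, so $\{I_R>2\delta\}$ remains negligible. The conditioned system is a cube with plus boundary conditions, whose averaged magnetization is at least $m_s$. Hence $m_s\le(1+2\delta)m$. ∎

*Proof of Corollary 2.* By upper semicontinuity, $\liminf_{\lambda'\to\lambda}m_s(\lambda')<m$. In particular $m>0$. Choose $\delta\le\delta_0(m)$ such that $2\delta m$ is smaller than this gap.

The $T$-derivative of $T\ln Z(\mathcal A)$ lies in $[0,N\ln2]$, and its $h_r$-derivative is at most $\sum_i|\zeta_i|$ in modulus. So $f(\mathcal A)$ is Lipschitz in $\lambda$, uniformly in $L$ and in nonempty $\mathcal A$. If (13) failed for some $r$, then (11) would hold in a neighborhood of $\lambda$. By (12), $|m_s-m|\le2\delta m$ throughout that neighborhood, contrary to the choice of $\delta$. ∎

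As a check, take $m=1$ and $r=2$. Then $I_2>\delta$ forces at least $\delta N/4$ broken bonds, so $f\ge\delta J/2-h_r-T\ln2$. Condition (11) holds for small $h_r/J$ and $T/J$, and we recover the low temperature order of [3,4].

## IV. Probability distribution of the magnetization

Corollary 2 leaves room for a jump accompanied by a third phase, or by domains as cheap as $r^{3/2}$. In model B the columnar randomness excludes the first possibility and the tail excludes the second. Let $M$ be the magnetization per spin of the whole sample.

**Theorem 3.** *Consider model B with any $g>0$, and fix $0<\kappa<(3-2\sigma)/4$.*

*(a) $m_s$ is a continuous function of $(T,h_r)$. It is positive for small $T$ and $h_r$, and zero for large $T$.*

*(b) Along every sequence $\lambda_L\to\lambda$,*

$$\big[\big\langle\big||M|-m_s(\lambda)\big|\big\rangle\big]_{\rm av}\to0.$$

*(c) The free energy per spin is continuously differentiable in $(T,h_r)$. There is no latent heat.*

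*(d) Wherever $m_s=0$, and in particular on the boundary of the ordered phase, every cube $B$ of side $r=2^k$ satisfies*

$$r^{-6}\sum_{i,j\in B}C_{\rm dis}(i-j)\le[\langle|M_B|\rangle]_{\rm av}\le Cr^{-\kappa}. \tag{22}$$

*Thus $\overline\eta\ge1+(3-2\sigma)/4>1$ if this exponent exists.*

All block sizes in this section are powers of two. Partition the sample into blocks of side $r$, and let $a_L(r)$ be the mean of $[\langle|M_B|\rangle]_{\rm av}$ over these blocks. First we show that little order is lost on large scales.

**Lemma 6.** *For $r\le L$,*

$$a_L(r)-a_L(L)\le C_{\sigma,\kappa}\sqrt{(h_r+T)/g}\;r^{-\kappa}. \tag{23}$$

*Proof.* In a block of side $2r$, let $P_+$ and $P_-$ be the means of the positive and negative parts of $M_B$ over its eight sub-blocks. Let $Y$ be the mean of $P_+P_-$ over all blocks of side $2r$. Since $P_++P_--|P_+-P_-|\le2\sqrt{P_+P_-}$,

$$a_L(r)-a_L(2r)\le2[\langle Y\rangle]_{\rm av}^{1/2}. \tag{24}$$

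Fix the couplings, and classify configurations by the values of all $M_B$ on scale $r$. There are $q$ classes, with $\ln q=Nr^{-3}\ln(r^3+1)$. The quantity $Y$ is constant on each class $\mathcal C$.

Let $S\in\mathcal C$ and $S'\in-\mathcal C$. A block with $M_B(S)>0$ has at least $r^3M_B$ sites where $S_i>S_i'$. A block with $M_B(S)<0$ has at least $r^3|M_B|$ sites where $S_i<S_i'$. Within a block of side $2r$ every coupling is at least $g(4r)^{-3-\sigma}$. Hence (9) gives

$$\Gamma\ge4g(4r)^{-3-\sigma}\,(8r^3)^2\,\frac N{8r^3}\,Y\ge\frac g{16}\,r^{-\sigma}NY.$$

Apply Lemma 2(c) to the rules of Lemma 2(b) for $\mathcal C$ and $-\mathcal C$. Its left side is nonnegative. Averaging over the fields and using $f(\mathcal C)=f(-\mathcal C)$, we find

$$f(\mathcal C)\ge\frac g{32}\,r^{-\sigma}\,Y(\mathcal C).$$

Now (7) yields

$$[\langle Y\rangle]_{\rm av}\le C\,\frac{h_r+T}g\,r^{\sigma-3/2}\sqrt{\ln2r}.$$

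Insert this into (24) and sum over the scales from $r$ to $L/2$. ∎

Next we show that averaged pair correlations do not depend on the boundary condition. This is the rounding effect of Aizenman and Wehr [16], in the two directions perpendicular to the columns. The convexity argument is of the type used in [17].

We need one result of Le Cam [18]. Suppose that the square root of a probability density is absolutely continuous with square integrable derivative. Shift $n$ independent variables with this density by a common amount $O(n^{-1/2})$. Then events whose probability tends to zero without the shift also have probability tending to zero with it. The density of $w_{ij}$ satisfies this hypothesis.

Fix $v\ne0$ and a cube $\Lambda$ of side $R$. Let $G=R^{-3}\sum S_iS_{i+v}$, where the sum runs over the pairs that meet $\Lambda$. Let $G_R^{\max}$ and $G_R^{\min}$ be the extreme values of $\langle G\rangle^\tau$ over boundary conditions $\tau$, whose entries may lie anywhere in $[-1,1]$.

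**Lemma 7.** *For every $\lambda$ and $v$, $[G_R^{\max}-G_R^{\min}]_{\rm av}\to0$ as $R\to\infty$.*

*Proof.* Divide $\Lambda$ into cubes of side $r$, and condition on the spins outside each of them in turn. This bounds $G_R^{\max}$ by the mean of $G_r^{\max}$ over the small cubes, plus $C|v|/r$.

Let $G^*=\liminf_r[G_r^{\max}]_{\rm av}$. The ergodic theorem gives $[(G_R^{\max}-G^*)_+]_{\rm av}\to0$. Together with the definition of $G^*$, this implies $G_R^{\max}\to G^*$ in $L^1$. In the same way $G_R^{\min}$ tends to a constant $G_*$.

Add $s$ to the couplings of all pairs in $G$. The functions $\phi_\tau(s)=R^{-3}T\ln Z^\tau$ are convex, with derivatives $\langle G\rangle^\tau\in[-2,2]$. Because $\sigma>1$, the total coupling across the boundary is $O(R^2)$. So $|\phi_\tau-\phi_+|\le C/R$ for $|s|\le1$, where $C$ may depend on $v$. For $t>0$ with $|s|+t\le1$, convexity gives

$$G_R^{\max}(s)-G_R^{\min}(s)\le\phi_+'(s+t)-\phi_+'(s-t)+\frac{4C}{Rt}.$$

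Fix $n$, and take $t=n/R$ and $s_j=2jt$ for $j=1,\dots,n$. The derivatives telescope, so for large $R$

$$\frac1n\sum_{j=1}^n\big(G_R^{\max}(s_j)-G_R^{\min}(s_j)\big)\le\frac{4+4C}n.$$

Adding $s_j$ amounts to shifting at most $2R^2$ independent column variables by $O(1/R)$. By Le Cam's result, each term in the sum still tends in probability to $G^*-G_*$. Since $n$ is arbitrary, $G^*=G_*$. ∎

*Proof of Theorem 3.* We begin with (b). Write $m=m_s(\lambda)$. If $m=0$, Lemma 3 suffices, so let $m>0$.

Tile the sample with cubes of a fixed side $R$. Up to $O(|v|/R)$, the spatial mean of $[\langle S_iS_{i+v}\rangle]_{\rm av}$ lies between $[G_R^{\min}]_{\rm av}$ and $[G_R^{\max}]_{\rm av}$. These two bounds are continuous in $\lambda$, and they apply equally to the infinite plus state. By Lemma 7, the spatial mean at $\lambda_L$ converges to $[\langle S_0S_v\rangle^+]_{\rm av}$ at $\lambda$.

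It follows that the mean of $[\langle M_B^2\rangle]_{\rm av}$ over all positions of a cube $B$ of fixed side $\ell$ converges to its value in the plus state. That value is at least $m^2$. Use

$$M_B^2\le m|M_B|+(|M_B|-m)_+$$

and Lemma 3. The mean of $[\langle|M_B|\rangle]_{\rm av}$ over positions is then at least $m-o(1)$, as first $L$ and then $\ell$ tend to infinity.

By the triangle inequality, this mean is at most $a_L(r)+O(r/\ell)+O(\ell/L)$. Hence $\liminf_La_L(r)\ge m$ for every fixed $r$. Lemma 6, with $r\to\infty$, gives $\liminf_L[\langle|M|\rangle]_{\rm av}\ge m$. Together with Lemma 3 for the whole sample, this proves (b).

For (a), let $\lambda_n\to\lambda$. Apply (b) to constant sequences to choose increasing sizes $L_n$ for which $[\langle|M|\rangle]_{\rm av}$ at $\lambda_n$ is within $1/n$ of $m_s(\lambda_n)$. A second application of (b) gives $m_s(\lambda_n)\to m_s(\lambda)$. Since $a_L(1)=1$, (23) shows that $m_s>0$ for small $(h_r+T)/g$. At high temperature Dobrushin's uniqueness condition gives $m_s=0$.

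For (c), the decreasing limit that defines $m_s$ is locally uniform, by (a) and Dini's theorem. Couple the plus state of a large cube monotonically to the infinite plus state. The expected fraction of unequal spins then tends to zero locally uniformly. The averaged bond energy per spin and $N^{-1}\sum_i[\zeta_i\langle S_i\rangle]_{\rm av}$ therefore converge locally uniformly, the latter by the Cauchy–Schwarz inequality. Up to sign, they are the derivatives of $N^{-1}[\ln Z^+]_{\rm av}$ with respect to $1/T$ and $h_r/T$. So the limiting free energy is continuously differentiable.

For (d), the Gibbs state is unique. Hence $a_L(r)$ converges to $[\langle|M_B|\rangle]_{\rm av}$ in that state, while $a_L(L)\to0$. Lemma 6 gives the second inequality in (22). The first is $\langle M_B\rangle^2\le\langle|M_B|\rangle$, averaged over the disorder. ∎

## V. Discussion

Table I compares the results with the conclusions drawn from the simulations in [7].

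| | Simulation [7] | Proved here |
|---|---|---|
| Coexistence at a jump | none seen | Model A: competing block magnetizations cost $O(r^{3/2})$ on every scale |
| Stiffness | $\theta=1.53\pm0.1$ | Model A: a cost above $K(h_r+T)r^{3/2}$ forces growth like $R^{2-o(1)}$ |
| Magnetization at $T_c$ | jumps | Model B: continuous |
| $\overline\eta$ | $1.03\pm0.05$ | Model B: $\overline\eta>1$ |
| Latent heat | none seen | Model B: none |

*TABLE I. The statements in the last column hold for Gaussian and binary fields of any strength.*

The first observation concerns the nearest neighbor model. The bound $\theta\le d/2$ has long been argued on physical grounds [6,8], and Theorem 1 is a rigorous form of that argument. Suppose one identifies the growth exponent of $F$ with $\theta$ and accepts (3). Then $\beta=0$ gives $\overline\eta=1$ and $\theta=1+\eta\ge3/2$, while Corollary 2 gives $\theta\le3/2$. Within the scaling theory a jump thus forces $\eta=1/2$ and $\overline\eta=2\eta$. The two-exponent scaling found in [7] is then a consequence of the apparent jump.

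The second observation concerns finite size scaling. By Theorem 3(a,b), the distribution of $M$ in model B concentrates at zero along every sequence of parameters approaching the transition. A scaling form $\tilde m(L^{1/\nu}(T-T_c))$ with a nonzero function $\tilde m$, as used in [7], is therefore impossible for any $g>0$.

The usual relevance criteria suggest that model B can belong to the universality class of model A. A tail is expected to be irrelevant for $\sigma>2-\eta$ [19], and columnar disorder for $\nu>1$ [20]. With the estimates of [9], both conditions hold for $1.485<\sigma<1.5$. This is a heuristic remark only. The constant in (23) diverges as $g\to0$, and continuity need not survive that limit.

We conclude with what remains open. We have not proved that the transition of the nearest neighbor model is continuous. Also, the coexistence in (13) is weaker than the existence of a third Gibbs state, or of a second peak in the distribution of $|M|$ for a periodic sample. By Corollary 2, continuity would follow if $F(r;m_s,\delta)/r^{3/2}$ were shown to be unbounded for every $\delta>0$ wherever $m_s>0$.

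## References

[1] Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[2] J. Z. Imbrie, Commun. Math. Phys. **98**, 145 (1985).

[3] J. Bricmont and A. Kupiainen, Commun. Math. Phys. **116**, 539 (1988).

[4] J. Ding and Z. Zhuang, Commun. Pure Appl. Math. **77**, 37 (2024).

[5] J. Ding, Y. Liu and A. Xia, arXiv:2209.13998.

[6] J. Villain, J. Phys. (Paris) **46**, 1843 (1985); A. J. Bray and M. A. Moore, J. Phys. C **18**, L927 (1985); D. S. Fisher, Phys. Rev. Lett. **56**, 416 (1986).

[7] H. Rieger, Phys. Rev. B **52**, 6659 (1995); arXiv:cond-mat/9503041.

[8] A. A. Middleton and D. S. Fisher, Phys. Rev. B **65**, 134411 (2002).

[9] N. G. Fytas and V. Martín-Mayor, Phys. Rev. Lett. **110**, 227201 (2013).

[10] G. Tarjus, I. Balog and M. Tissier, arXiv:1304.4146.

[11] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).

[12] J. T. Chalker, J. Phys. C **16**, 6615 (1983); D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

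[13] N. Gozlan, C. Roberto, P.-M. Samson and P. Tetali, arXiv:1905.04038.

[14] R. Ahlswede and D. E. Daykin, Z. Wahrsch. Verw. Gebiete **43**, 183 (1978).

[15] K. Binder, Z. Phys. B **43**, 119 (1981).

[16] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[17] P. Dario, M. Harel and R. Peled, arXiv:2101.01711.

[18] A. W. van der Vaart, *Asymptotic Statistics* (Cambridge University Press, 1998), Theorem 7.2 and Example 6.5.

[19] A. J. Bray, J. Phys. C **19**, 6225 (1986).

[20] A. Weinrib and B. I. Halperin, Phys. Rev. B **27**, 413 (1983).
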